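# The Schur product criterion by a change of orthonormal basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Palcoux and Wu proved that the Schur product property, Young's inequality and the sum-set estimate hold on the dual of the Grothendieck ring of a unitary fusion category. We prove this by computing the Hilbert–Schmidt norm of composition of morphisms in two orthonormal bases. One basis gives the matrix of the criterion, and the other gives a Gram matrix. No Frobenius algebra, quantum double, Drinfeld center or planar algebra is used. The computation also gives the stronger primary criteria, even with infinitely many simple objects.

## 1. The theorem and its known proofs

Let $\mathcal C$ be a unitary fusion category. Let $I$ be a set of representatives of its simple objects, $\bar x$ the dual of $x$, and $d_x=d_{\bar x}$ its Frobenius–Perron dimension.

The complexified Grothendieck ring $\mathcal B$ is a finite-dimensional C\*-algebra with basis $I$, involution $x^*=\bar x$, and faithful tracial state $\tau(x)=\delta_{x,\mathbf 1}$. For $u=\sum u_xx$ and $v=\sum v_xx$, the dual convolution is
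$$u\star v=\sum_{x\in I}\frac{u_xv_x}{d_x}\,x .$$
Write $\|u\|_p=\tau(|u|^p)^{1/p}$, with $\|u\|_\infty$ the operator norm. Let $\mathcal S(u)$ be the trace of the range projection of $u$.

**Theorem 1** (Liu–Palcoux–Wu [LPW, §5, §7, Proposition 8.3, Corollary 8.5]).

**(a) Schur product criterion.** For all \*-representations $\pi_1,\pi_2,\pi_3$ of $\mathcal B$ and all vectors $\xi_i$ in the space of $\pi_i$,
$$\sum_{x\in I}\frac1{d_x}\prod_{i=1}^3\langle\pi_i(x)\xi_i,\xi_i\rangle\ge0 .$$
In particular, if $\mathcal B$ is commutative, then $\sum_x\chi_1(x)\chi_2(x)\chi_3(x)/d_x\ge0$ for any three characters.

**(b) Schur product property.** If $u,v\ge0$, then $u\star v\ge0$.

**(c) Sum-set estimate.** For nonzero projections $Q,Q'\in\mathcal B$, we have $\mathcal S(Q\star Q')\ge\max\{\tau(Q),\tau(Q')\}$.

**(d) Young's inequality.** If $1\le p,q,r\le\infty$ and $1/p+1/q=1+1/r$, then $\|u\star v\|_r\le\|u\|_p\|v\|_q$ for all $u,v\in\mathcal B$.

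This is the main theorem of [LPW]. Its statements involve only the fusion ring, and (a) fails for many fusion rings, so it obstructs unitary categorification. We prove all four parts. We do not revisit the computer classification in [LPW] or its results on general fusion bialgebras.

### Previous proofs

1. The first proof in [LPW, Proposition 7.6] uses the canonical Frobenius algebra $\gamma=\bigoplus_x x\boxtimes\bar x$ in $\mathcal C\boxtimes\overline{\mathcal C}$ (see [M]). It identifies convolution on $\operatorname{End}(\gamma)$ with the fusion product. It then passes to the dual Frobenius algebra in the Drinfeld center and applies Liu's quantum Schur product theorem [Liu]. Young's inequality is imported from subfactor planar algebras [JLW].

2. The second proof in [LPW, Proposition 7.7] is the shortest earlier proof that I know. It avoids the center, but still needs $\gamma$, its Frobenius relations, and the identification of its convolution with the fusion product. With these, it redraws a diagram so that reflection positivity applies.

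3. Etingof, Nikshych and Ostrik [ENO] prove (a) with any number of factors. They use the unitarity of the center, the description of the irreducible representations of $\mathcal B$ by simple objects of the center, and Ostrik's formula for formal codegrees.

4. Huang, Liu, Palcoux and Wu [HLPW] prove the stronger *primary criteria* $\sum_x d_x^{2-n}M_x^{\otimes n}\ge0$, where $M_x$ is the fusion matrix of $x$. They use the quantum double planar algebra and the complete positivity of its comultiplication.

### What is new

The contribution is the identity (3) below, with its direct proof inside $\mathcal C$. It uses only two facts: objects decompose into simple objects, and Frobenius reciprocity is unitary.

Separating an expression into two mirror halves is also the idea of the second proof in [LPW]. Here the separation comes from the basis independence of a Hilbert–Schmidt norm, so no auxiliary category or algebra object has to be constructed or verified. The conclusion is also stronger, since it gives the primary criterion at once.

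All of Theorem 1 then follows by finite-dimensional linear algebra, without interpolation. Section 5 removes the assumption of finite rank from the primary criteria.

## 2. Two standard facts

We take $\mathcal C$ strict, write $XY$ for $X\otimes Y$, and write $[X:x]$ for the multiplicity of $x\in I$ in $X$. The background is the basic theory of duals in C\*-tensor categories; see [LR] or [NT, §§2.1–2.2].

The categorical trace $\operatorname{tr}$ is positive and faithful, and satisfies $\operatorname{tr}(fg)=\operatorname{tr}(gf)$. Also $\operatorname{tr}(1_x)=d_x$, because $x\mapsto\operatorname{tr}(1_x)$ is a character that is positive on $I$, hence the Frobenius–Perron character. Each morphism space is a finite-dimensional Hilbert space with $\|f\|^2=\operatorname{tr}(f^*f)$.

**Matrix units.** For each object $X$, choose an orthogonal decomposition into simple objects. This gives sets $O(x,X)$ of $[X:x]$ isometries $x\to X$, whose range projections, over all $x\in I$, are orthogonal and sum to $1_X$. The morphisms
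$$d_x^{-1/2}\,\beta\alpha^*,\qquad x\in I,\quad \alpha\in O(x,X),\quad \beta\in O(x,Y),\tag{1}$$
form an orthonormal basis of $\operatorname{Hom}(X,Y)$. They span by Schur's lemma, and they are orthonormal by the trace property.

**Rotation.** For each object $a$, let $R_a:\mathbf 1\to\bar aa$ be the coevaluation from a standard solution of the conjugate equations. Frobenius reciprocity gives bijections
$$\operatorname{Hom}(aX,Y)\to\operatorname{Hom}(X,\bar aY),\qquad f\mapsto(1_{\bar a}\otimes f)(R_a\otimes1_X),$$
$$\operatorname{Hom}(X,Y\bar b)\to\operatorname{Hom}(Xb,Y),\qquad f\mapsto(1_Y\otimes R_b^*)(f\otimes1_b).$$
Both are unitary. Indeed, if $\tilde f$ is the image of $f$, then in the first case $\tilde f^*\tilde f$ is the left partial trace of $f^*f$. In the second case $\tilde f\tilde f^*$ is the right partial trace of $ff^*$. Partial traces preserve $\operatorname{tr}$.

Composing the two bijections gives a unitary
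$$\rho:\operatorname{Hom}(a_1\bar a_2,\;b_1\bar b_2)\to\operatorname{Hom}(\bar a_2b_2,\;\bar a_1b_1),$$
$$\rho(f)=(1\otimes R_{b_2}^*)(1_{\bar a_1}\otimes f\otimes1_{b_2})(R_{a_1}\otimes1).\tag{2}$$

## 3. The Gram identity

For triples $a,b\in I^3$, put
$$K(a,b)=\sum_{x\in I}\frac{[\bar a_1b_1:x]\,[\bar a_2b_2:x]\,[\bar a_3b_3:x]}{d_x}.$$

**Theorem 2.** There are positive elements $P_a^{y,z}\in\operatorname{End}(yz)$, for $a\in I^3$ and $y,z\in I$, such that
$$K(a,b)=\sum_{y,z\in I}\frac{\operatorname{tr}\big(P_a^{y,z}P_b^{y,z}\big)}{d_yd_z}.\tag{3}$$
Thus $K$ is the Gram matrix of the vectors $\big((d_yd_z)^{-1/2}P_a^{y,z}\big)_{y,z}$, and is positive semidefinite.

*Proof.* Put $Y_i=\bar a_ib_i$ and consider
$$E=\sum_{F,G}\|FG\|^2,$$
where $F$ and $G$ run over orthonormal bases of $\operatorname{Hom}(Y_2,Y_1)$ and $\operatorname{Hom}(Y_3,Y_2)$. This is the squared Hilbert–Schmidt norm of the composition map
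$$\operatorname{Hom}(Y_2,Y_1)\otimes_{\mathbb C}\operatorname{Hom}(Y_3,Y_2)\to\operatorname{Hom}(Y_3,Y_1),$$
so it does not depend on the bases.

*First, use matrix units.* Take $F=d_x^{-1/2}\alpha\beta^*$ and $G=d_{x'}^{-1/2}\beta'\gamma^*$ as in (1). Then $FG=0$ unless $x=x'$ and $\beta=\beta'$. In that case $FG=d_x^{-1}\alpha\gamma^*$ has squared norm $1/d_x$. Counting the triples $(\alpha,\beta,\gamma)$ gives $E=K(a,b)$.

*Second, use rotated matrix units.* Take $F=\rho(f)$ and $G=\rho(g)$, where
$$f=d_y^{-1/2}\beta_1\alpha_1^*\in\operatorname{Hom}(a_1\bar a_2,b_1\bar b_2),\qquad g=d_z^{-1/2}\beta_2\alpha_2^*\in\operatorname{Hom}(a_2\bar a_3,b_2\bar b_3)$$
run over the bases (1). By (2) and the interchange law, $FG$ is the composite
$$\bar a_3b_3\xrightarrow{R_{a_1}\otimes R_{a_2}\otimes1}\bar a_1a_1\bar a_2a_2\bar a_3b_3\xrightarrow{1\otimes f\otimes g\otimes1}\bar a_1b_1\bar b_2b_2\bar b_3b_3\xrightarrow{1\otimes R_{b_2}^*\otimes R_{b_3}^*}\bar a_1b_1 .$$
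That is, $FG=(d_yd_z)^{-1/2}\rho(B^*A)$, where
$$A=(\alpha_1^*\otimes\alpha_2^*)(1_{a_1}\otimes R_{a_2}\otimes1_{\bar a_3}):\ a_1\bar a_3\to yz,$$
$$B=(\beta_1^*\otimes\beta_2^*)(1_{b_1}\otimes R_{b_2}\otimes1_{\bar b_3}):\ b_1\bar b_3\to yz.$$
Since $\rho$ is unitary,
$$\|FG\|^2=\frac{\operatorname{tr}(AA^*\,BB^*)}{d_yd_z}.$$
Define $P_a^{y,z}=\sum AA^*$, summed over $\alpha_1\in O(y,a_1\bar a_2)$ and $\alpha_2\in O(z,a_2\bar a_3)$. This element is positive and does not depend on $b$. The corresponding sum of the $BB^*$ is $P_b^{y,z}$. Hence $E$ equals the right side of (3). ∎

For $\mathcal C=\mathrm{Vec}_G$, the identity (3) says that $a_1^{-1}b_1=a_2^{-1}b_2=a_3^{-1}b_3$ holds exactly when $(a_1a_2^{-1},a_2a_3^{-1})=(b_1b_2^{-1},b_2b_3^{-1})$. The rotation $\rho$ performs this rearrangement in a general category.

## 4. Proof of Theorem 1

In a finite-dimensional C\*-algebra with a faithful positive trace, an element is positive exactly when its trace pairing with every positive element is nonnegative. We use this in (a) and (b).

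**(a)** Put
$$t=\sum_{x\in I}d_x^{-1}\,x\otimes x\otimes x\in\mathcal B^{\otimes3},\qquad\Lambda(h)=\tau^{\otimes3}(ht).$$
Since $\tau(ux)=u_{\bar x}$ and $d_{\bar x}=d_x$,
$$\Lambda(u\otimes v\otimes w)=\sum_x\frac{u_xv_xw_x}{d_x}.\tag{4}$$
For $h=\sum_{a\in I^3}c_a\,a_1\otimes a_2\otimes a_3$, Theorem 2 therefore gives
$$\Lambda(h^*h)=\sum_{a,b}\overline{c_a}\,c_b\,K(a,b)\ge0 .$$
So $\Lambda$ is a state and $t\ge0$. The sum in (a) is the expectation of the positive operator $(\pi_1\otimes\pi_2\otimes\pi_3)(t)$ in the vector $\xi_1\otimes\xi_2\otimes\xi_3$.

**(b)** The linear map $w\mapsto w'=\sum_xw_x\bar x$ is a trace-preserving \*-anti-automorphism of $\mathcal B$. It therefore preserves positivity and all $p$-norms. By (4),
$$\tau\big((u\star v)\,w'\big)=\Lambda(u\otimes v\otimes w).\tag{5}$$
If $u,v\ge0$, this is nonnegative for every $w\ge0$. Hence $u\star v\ge0$.

**(c)** By (b), $0\le Q\star Q'\le Q\star1=\tau(Q)1$. So $Q\star Q'$ is at most $\tau(Q)$ times its range projection, and
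$$\tau(Q)\tau(Q')=\tau(Q\star Q')\le\tau(Q)\,\mathcal S(Q\star Q').$$
Divide by $\tau(Q)$. The other bound follows by exchanging $Q$ and $Q'$.

**(d)** We use the classical three-factor Hölder argument. Let $s$ be conjugate to $r$, so that $1/p+1/q+1/s=2$. By (5) and the duality of the $r$- and $s$-norms, it suffices to show
$$|\Lambda(u\otimes v\otimes w)|\le\|u\|_p\|v\|_q\|w\|_s.\tag{6}$$

First let $u,v,w\ge0$. The positive elements
$$U=u\otimes1\otimes1,\qquad V=1\otimes v\otimes1,\qquad W=1\otimes1\otimes w$$
commute, so they are ordinary random variables with expectation $\Lambda$. By (4), $\Lambda$ restricts to $\tau\otimes\tau$ on any two tensor factors.

If one exponent is infinite, say $s$, then $p=q=1$, and $\Lambda(UVW)\le\|w\|_\infty\Lambda(UV)=\|u\|_1\|v\|_1\|w\|_\infty$. Otherwise
$$UVW=(U^pV^q)^{1-1/s}\,(U^pW^s)^{1-1/q}\,(V^qW^s)^{1-1/p},$$
where a factor with exponent $0$ is omitted. The three outer exponents are nonnegative and sum to $1$. Hölder's inequality gives
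$$\Lambda(UVW)\le\big(\|u\|_p^p\|v\|_q^q\big)^{1-1/s}\big(\|u\|_p^p\|w\|_s^s\big)^{1-1/q}\big(\|v\|_q^q\|w\|_s^s\big)^{1-1/p},$$
and the right side equals that of (6).

For general $u,v,w$, write $h=u\otimes v\otimes w=k|h|$ with $k$ unitary. Cauchy–Schwarz applied to $h=(k|h|^{1/2})\,|h|^{1/2}$ gives
$$|\Lambda(h)|^2\le\Lambda(|h^*|)\,\Lambda(|h|).$$
Here $|h|=|u|\otimes|v|\otimes|w|$ and $|h^*|=|u^*|\otimes|v^*|\otimes|w^*|$. By the positive case, each of the two factors is at most $\|u\|_p\|v\|_q\|w\|_s$. This proves (6). ∎

## 5. More factors and infinite rank

This section is not needed for Theorem 1. Let $\mathcal C$ now be any rigid C\*-tensor category with simple unit, direct sums and subobjects. The set $I$ may be infinite, and we define $d_x=\operatorname{tr}(1_x)$. Both facts of Section 2 still hold.

**Theorem 3.** For a finite set $S\subseteq I$, let $M_x^S=([xa:b])_{a,b\in S}$. Only finitely many of these matrices are nonzero, and for every $n\ge2$,
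$$\sum_{x\in I}d_x^{\,2-n}\,(M_x^S)^{\otimes n}\ge0 .$$

*Proof.* For $a,b\in I^n$, put $Y_i=\bar a_ib_i$. Compute $\sum\|F_1\cdots F_{n-1}\|^2$, with $F_i$ running over an orthonormal basis of $\operatorname{Hom}(Y_{i+1},Y_i)$.

A nonzero product of $n-1$ matrix units of type $x$ has squared norm $d_x^{2-n}$. So the sum equals
$$K_n(a,b):=\sum_xd_x^{\,2-n}\prod_{i=1}^n[\bar a_ib_i:x].$$

For rotated matrix units $F_i=\rho(d_{y_i}^{-1/2}\beta_i\alpha_i^*)$, the interchange law gives
$$F_1\cdots F_{n-1}=(d_{y_1}\cdots d_{y_{n-1}})^{-1/2}\rho(B^*A),$$
where
$$A=(\alpha_1^*\otimes\dots\otimes\alpha_{n-1}^*)(1_{a_1}\otimes R_{a_2}\otimes\dots\otimes R_{a_{n-1}}\otimes1_{\bar a_n}),$$
and $B$ is defined in the same way from $b$ and the $\beta_i$. Put $P_a^y=\sum AA^*$, summed over all $\alpha_i\in O(y_i,a_i\bar a_{i+1})$. As before,
$$K_n(a,b)=\sum_{y\in I^{n-1}}\frac{\operatorname{tr}(P_a^yP_b^y)}{d_{y_1}\cdots d_{y_{n-1}}}.$$
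For fixed $a$, only finitely many $P_a^y$ are nonzero. So $K_n$ is a real Gram kernel.

Finally, $[xa_i:b_i]=[b_i\bar a_i:x]$. This proves the finiteness claim, and shows that the $(a,b)$ entry of the matrix in the theorem is $K_n(\bar b,\bar a)=K_n(\bar a,\bar b)$. ∎

For finite $I$, Theorem 3 recovers the primary and localized criteria of [HLPW]. Lim [Lim, Introduction], citing [HLPW, Question 7.1], records as open whether such criteria extend to based rings of infinite rank. Theorem 3 gives an extension in terms of the categorical dimensions. As in Lim's own criterion, these dimensions are part of the data, since in infinite rank the ring need not determine them.

Decomposing a morphism space after rotating it is also how Popa and Vaes [PV] describe multipliers on such categories. No result of their theory is used here.
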